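\documentclass[preprint,aps,eqsecnum]{revtex4}
\usepackage{amsfonts,amsmath,amssymb,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\Proof#1{\noindent{\bf Proof{#1}:}\ }
\def\endProof{\hfill$\Box$\medskip}

\def\Cnum{\mathbb{C}}
\def\Rnum{\mathbb{R}}
\def\sG{\mathsf{G}}
\def\sd{\mathsf{d}}
\def\sA{\mathsf{A}}
\def\sR{\mathsf{R}}
\def\sH{\mathsf{H}}
\def\cM{\mathcal{M}}
\def\cU{\mathcal{U}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\cJ{\mathcal{J}}
\def\cT{\mathcal{T}}
\def\sD{\mathscr{D}}
\def\Ext{\mathcal{E}xt}
\def\tr{{\rm tr}\,}
\def\im{{\rm im}\,}

\begin{document}

\title{Local symmetries and conservation laws of linearized gravity on the Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All local symmetries and local conservation laws, of every differential order, are determined for the linearized Einstein equations on a rotating Kerr spacetime. Apart from gauge transformations and shifts by solutions, every symmetry is linear. The linear symmetries form a quaternion algebra over the polynomial ring generated by two Lie derivatives and a second-order Carter operator. The two generators of this algebra are fourth-order Hertz operators which anticommute and whose squares are the angular and radial Teukolsky--Starobinsky constants. The quadratic conservation laws correspond to the skew elements of the algebra and are listed explicitly. In contrast to flat spacetime, no symmetry of order less than eight acts as a nonzero multiple of the duality rotation in the high-frequency limit, and the bound eight is attained. The proof combines a monodromy argument for null geodesics, the cohomology of conserved 2-forms, and an integrality argument in the quaternion algebra.
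\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Much of what is known about a linear field equation rests on its symmetries and conserved currents. Symmetry operators supply the separation constants of mode solutions and the commutators used in energy estimates. Conserved currents supply balance laws for radiation. Once some of these objects have been found, one wants to know whether there are any others. This is a question about all differential orders at once, so no finite computation can settle it.

In Minkowski space the answer is known for Maxwell's equations and for massless fields of any spin, through the work of Anco \& Pohjanpelto \cite{AncPoh:2001,AncPoh:2003,PohAnc:2008}. Anco \& The \cite{AncThe} carried the Maxwell classification over to potentials by means of local cohomology, and found new nonlocal symmetries in Lorentz gauge. They singled out black hole backgrounds and linearized gravity as directions for further study. At the other extreme, Anderson \& Torre \cite{AndTor} proved that the full vacuum Einstein equations have no local symmetries besides scalings and generalized diffeomorphisms.

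Gravitational perturbations of the Kerr metric lie between these cases. Carter's constant of motion \cite{Car} underlies the separation of the Teukolsky equation \cite{Teu} and the decay estimates of Andersson \& Blue \cite{AndBlu}. For spins $0$, $\frac12$, $1$, the symmetry operators of order at most two were classified in Ref.~\cite{ABB}. For the linearized Einstein equations, a number of hidden symmetries have been constructed. The Hertz potentials of Chrzanowski, Kegeles \& Cohen, and Wald \cite{Chr,KegCoh,Wal:1978} give operators of order four. Aksteiner \& B\"ackdahl \cite{AksBac} found one of order six, and left open whether the resulting set is complete. Mei \cite{Mei} found, with computer algebra, an operator of order two built from the Killing--Yano tensor. Conserved currents related to Carter's constant were obtained by Grant \& Flanagan \cite{GraFla} and by Green et al.\ \cite{GHSTZ}. To our knowledge, no classification has been given.

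Two features make this problem different from that of a test field. First, the linearized Weyl tensor is neither gauge invariant nor subject to a closed system of equations, so one has to work with the potential, namely the metric perturbation. Second, the background curvature couples the two helicities. As a result, most of the leading terms that geometric optics allows are not realized by any symmetry.

In this paper we give the complete classification. Let $T,\Phi$ be the Lie derivatives along the two Killing vectors and let $C$ be the Carter operator. We prove that the algebra of linear symmetries, modulo trivial ones, is
\begin{equation}
\Cnum[T,\Phi,C]\langle U,V\rangle\big/\big(U^2=B,\quad V^2=B-144M^2T^2,\quad UV=-VU\big),
\end{equation}
where $U,V$ have order four and $B$ is the angular Teukolsky--Starobinsky polynomial (Theorem~\ref{thm:sym}). We also prove that there are no essentially nonlinear symmetries, and we find all conservation laws (Theorem~\ref{thm:cons}). The results hold on any connected open part of the exterior region, for any mass $M>0$ and any rotation parameter $a\neq0$. No boundary conditions or mode decomposition are imposed.

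Section~\ref{sec:prelim} fixes the definitions and states the identities that we take from black hole perturbation theory. Section~\ref{sec:cohom} treats the symbols of symmetries, the conformal Killing tensors of the Kerr metric, and the cohomological obstruction to constructing $C$. The classification is carried out in Sec.~\ref{sec:analysis}, and its consequences for duality are drawn in Sec.~\ref{sec:duality}. Section~\ref{sec:concl} contains some final remarks.

\section{Preliminaries}
\label{sec:prelim}

We use Boyer--Lindquist coordinates, with
\[
\Delta=r^2-2Mr+a^2,\qquad \zeta=r-ia\cos\theta,\qquad \Sigma=|\zeta|^2,\qquad M>0,\quad a\neq0 .
\]
Let $\cM\cong\Rnum^2\times S^2$ be the region $r>r_0$, where $r_0$ is the larger root of $\Delta$, or $0$ if $|a|>M$. Throughout, $\cU\subset\cM$ is a connected open set. The metric has the discrete isometries
\[
\iota:(t,\phi)\mapsto(-t,-\phi),\qquad \rho:\theta\mapsto\pi-\theta .
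\]
The linearized Einstein equations for a symmetric tensor $h_{\mu\nu}$ are $\sG h=0$, where
\begin{equation}
(\sG h)_{\mu\nu}=\Box h_{\mu\nu}-2\nabla^\sigma\nabla_{(\mu}h_{\nu)\sigma}+\nabla_\mu\nabla_\nu h^\sigma{}_\sigma-g_{\mu\nu}\big(\Box h^\sigma{}_\sigma-\nabla^\sigma\nabla^\tau h_{\sigma\tau}\big).
\label{G}
\end{equation}
Put $(\sd v)_{\mu\nu}=\nabla_{(\mu}v_{\nu)}$ and let $\dagger$ denote the formal adjoint. Then $\sG^\dagger=\sG$, $\sG\sd=0$ and $\sd^\dagger\sG=0$.

A {\em differential function} is a smooth function of $x\in\cU$ and a finite jet of $h$. We write $\approx$ for equality on the solution jet space. The system is analytic and formally integrable (see Lemma~\ref{lem:op}(a)), so every finite solution jet is attained by a local solution \cite{Gol}. Hence $\approx$ is the same as equality on all local solutions. A linear differential operator is $\approx0$ if and only if it has the form $Y\sG$.

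A {\em symmetry} is a symmetric-tensor-valued differential function $Q[h]$ with $\sG Q\approx0$. It is {\em trivial} if $Q\approx\sd X[h]$ for a differential function $X$. A {\em linear symmetry} is a linear differential operator $S$ such that
\begin{equation}
\sG S=S'\sG
\label{linsym}
\end{equation}
for some operator $S'$. Let $\Lambda(\cU)$ be the space of complex linear symmetries modulo those of the form $\sd X+Y\sG$. The order of a class is the least order of a representative. A {\em conserved current} is a differential function $\cJ^\mu$ with $\nabla_\mu\cJ^\mu\approx0$. It is {\em trivial} if $\cJ^\mu\approx\nabla_\nu\Theta^{\mu\nu}$ with $\Theta$ skew. Objects that differ by a trivial one are called equivalent.

Let $\dot\Psi_0,\dot\Psi_4$ be the extreme linearized Weyl scalars in the Kinnersley tetrad. We collect them and their conjugates into one second-order operator $\psi$, with four components labelled by signs $\epsilon,\delta$:
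\begin{equation}
\psi_{++}=\Delta\dot\Psi_0,\quad \psi_{+-}=\Delta\overline{\dot\Psi_0},\quad
\psi_{--}=4\Delta^{-1}\zeta^4\dot\Psi_4,\quad \psi_{-+}=4\Delta^{-1}\bar\zeta^4\overline{\dot\Psi_4}.
\end{equation}
These formulas apply to real $h$ and are extended complex-linearly. Set
\[
D_\epsilon=\partial_r+\epsilon\Delta^{-1}\big((r^2+a^2)\partial_t+a\partial_\phi\big),\qquad
L^\delta_n=\partial_\theta-i\delta\big(a\sin\theta\,\partial_t+\csc\theta\,\partial_\phi\big)+n\cot\theta .
\]
On quadruples $\chi=(\chi_{\epsilon\delta})$ define $\tau=12M\partial_t$ and
\begin{align}
(\lambda\chi)_{\epsilon\delta}&=-\big(L^{-\delta}_{-1}L^\delta_2+6i\delta a\cos\theta\,\partial_t\big)\chi_{\epsilon\delta},\label{lambda}\\
(\sA\chi)_{\epsilon,-\delta}&=L^\delta_{-1}L^\delta_0L^\delta_1L^\delta_2\,\chi_{\epsilon\delta},\qquad
(\sR\chi)_{\epsilon\delta}=\Delta D_\epsilon^4\Delta\,\chi_{-\epsilon,\delta}.
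\end{align}
We also regard $\epsilon$ and $\delta$ as multiplication operators. Thus $\sA$ anticommutes with $\delta$ and commutes with $\epsilon$, and the reverse holds for $\sR$. As usual the $\chi_{\epsilon\delta}$ are sections of spin-weighted line bundles, on which these operators are regular at the axis. Let $\cT$ denote the local solutions of the Teukolsky equations
\begin{equation}
\big(\Delta D_\epsilon\Delta^{-1}D_{-\epsilon}\Delta-6\epsilon r\partial_t\big)\chi_{\epsilon\delta}=(\lambda\chi)_{\epsilon\delta}.
\end{equation}
Finally, with $\xi=aT(\Phi+aT)$, define the polynomial
\begin{equation}
B(T,\Phi,C)=C^2(C+2)^2+8\xi\,C(5C+6)+144\,\xi^2-96a^2T^2C .
\label{B}
\end{equation}
The following facts are known.

\begin{prop}
\label{prop:known}
{\rm(i)} $\psi\sd=0$. If $\sG h=0$, then $\psi h\in\cT$ and
\begin{equation}
\sA\,\psi h=(\sR+\tau\epsilon)\,\psi h .
\label{TSI}
\end{equation}
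{\rm(ii)} The operators $\lambda,\sA,\sR$ preserve $\cT$ and commute on it. On $\cT$,
\begin{equation}
\sA^2=B(\partial_t,\partial_\phi,\lambda),\qquad \sR^2=B(\partial_t,\partial_\phi,\lambda)-\tau^2 .
\label{TSconst}
\end{equation}
{\rm(iii)} There is a second-order operator $\sH$ such that, for $\chi\in\cT$,
\begin{equation}
\sG\sH\chi=0,\qquad \psi\sH\chi=\tfrac12(\sA+\sR+\tau\epsilon)\chi .
\label{Hertz}
\end{equation}
\end{prop}

Part (i) consists of the Teukolsky equations \cite{Teu} and the Teukolsky--Starobinsky identities; see Ref.~\cite{AAB} and Eq.~(1.25) of Ref.~\cite{BGL}. Part (ii) gives the Teukolsky--Starobinsky constants \cite{TeuPre,Cha}; see also Eqs.~(36), (39) of Ref.~\cite{KSFKP}. It is usually stated for modes, but it holds for all values of the separation parameters and is therefore an operator identity. Part (iii) is the Hertz construction \cite{Chr,KegCoh,Wal:1978}. Here $\sH$ is the sum of the two radiation-gauge operators and their conjugates, suitably normalized, and (\ref{Hertz}) is Eqs.~(1.22), (1.23) of Ref.~\cite{BGL}.

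The isometry $\iota$ sends the Kinnersley vectors $l,m$ to $-2\Sigma n/\Delta$, $\zeta\bar m/\bar\zeta$. So it exchanges $\psi_{\epsilon\delta}$ with $\psi_{-\epsilon,-\delta}$, and this action commutes with $\lambda,\sA,\sR$ and $\epsilon\delta$. The isometry $\rho$ fixes $l,n$ and sends $m$ to $-\bar m$. So it exchanges $\psi_{\epsilon\delta}$ with $\psi_{\epsilon,-\delta}$, and this action commutes with $\lambda$. Complex conjugation also reverses $\delta$, and it commutes with $\lambda,\sA,\sR$ and $i\epsilon\delta$.

\section{Symbols, conformal Killing tensors, and cohomology}
\label{sec:cohom}

This section prepares the three tools used in the classification. The passage from symmetries to conformal Killing tensors by induction on the order is a familiar device in flat space \cite{PohAnc:2008,Eas}. Here it has to be carried out modulo gauge transformations.

\subsection{Symbols of symmetries}

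Symbols are formed by replacing $\nabla_\mu$ with a complex covector $p_\mu$. Write $G(p),d(p),\psi(p)$ for the symbols of $\sG,\sd,\psi$, and put $q=p\cdot p$. In an orthonormal frame, $G(p)$ and $d(p)$ do not depend on the spacetime point. Define
\[
H_p=\ker G(p)/\im d(p),\qquad N=\Cnum[p]^{10}/\Cnum[p]^{10}G(p),
\]
where $N$ consists of classes of row vectors.

\begin{lem}
\label{lem:symbol}
{\rm(a)} $H_p=0$ if $q\neq0$. For null $p\neq0$, $H_p=H_p^+\oplus H_p^-$ is the plane of transverse trace-free polarizations, split into its two null helicity lines. The map $\psi(p)$ is injective on $H_p$, and $\psi_{\epsilon\delta}(p)$ vanishes on $H_p^{-\epsilon\delta}$.

{\rm(b)} A polynomial row $y$ with $yG=0$ has the form $y=x\,d^{\rm T}$ for a unique polynomial row $x$.

{\rm(c)} No nonzero linear form in $p$ is a zero divisor on $N$, and $d:N^4\to N^{10}$ is injective.

{\rm(d)} If $s,s'$ are polynomial matrices with $Gs=s'G$, then $s$ acts on each $H_p$. If this action is zero for all $p\neq0$, then $s=dx+yG$ with $x,y$ polynomial.
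\end{lem}

\Proof{}
Near a given $p\neq0$ choose a null vector $n$ with $n\cdot p=1$. Let $\gamma$ be the metric on the plane orthogonal to $p$ and $n$. Every symmetric tensor is uniquely the sum of an element of $\im d(p)$ and a tensor
\[
h=\mathring h+\tfrac12 b\gamma+2u_{(\mu}n_{\nu)}+w\,n_\mu n_\nu ,
\]
where $\mathring h$ and $u$ lie in that plane and $\mathring h$ is trace-free. From (\ref{G}),
\[
h\cdot G(p)h=q\,\mathring h\cdot\mathring h+\big(2bw-\tfrac12qb^2-2u\cdot u\big).
\]
Thus, locally on $\Cnum^4\setminus0$,
\begin{equation}
G(p)=G_1\oplus qG_2\oplus0 ,
\label{normalform}
\end{equation}
where $G_1,G_2$ are invertible of sizes $4,2$ and the last summand is $\im d(p)$.

This gives the description of $H_p$ in (a). For $p=\pi\tilde\pi$ in spinor form, the linearized Weyl spinors of an element of $H_p$ are $c_+\pi^4$ and $c_-\tilde\pi^4$, where $c_\pm$ are its helicity components. The two extreme dyad components of $\pi^4$ cannot both vanish, and likewise for $\tilde\pi^4$. This proves (a).

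In (b), the form (\ref{normalform}) gives a unique $x$ regular on $\Cnum^4\setminus0$, and such an $x$ is polynomial. Hence $N$ has a free resolution of length two. By the Auslander--Buchsbaum formula it has depth at least two at the origin. Therefore $N$ equals the module of sections of its sheaf over $\Cnum^4\setminus0$. By (\ref{normalform}) that sheaf is locally the sum of a free module of rank four and two copies of the functions on the cone $q=0$. Also $d(p)$ is injective for $p\neq0$. This proves (c).

In (d), $s$ preserves $\ker G(p)$. It preserves $\im d(p)$, since this is $\ker G(p)$ for generic $p$. In the blocks of (\ref{normalform}), the first block row of $s$ is zero in $N$ and $s_{23}=0$. If $s$ acts as zero on every $H_p$, then $q$ divides $s_{22}$, so the second block row is also zero in $N$. Thus locally $s=dx$ in $N^{10}$ with a unique $x$. These local solutions glue to an element of $N^4$.
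\endProof

If $S$ is a linear symmetry of order at most $n$, let $\sigma_n(S)$ be the action on the spaces $H_p$ of its symbol of order $n$. We write $\sigma(S)$ when $n$ is the order of the class of $S$. A {\em conformal Killing tensor} will mean a function on the null cones that is a homogeneous polynomial in $p$, is smooth in $x$, and is constant along null geodesics.

\begin{lem}
\label{lem:op}
{\rm(a)} If $Y\sG$ has order at most $k$, then $Y=Y_1+X\sd^\dagger$ with $Y_1$ of order at most $k-2$. In particular $Y\sG=0$ implies $Y=X\sd^\dagger$, and $\sG Y=0$ implies $Y=\sd X$.

{\rm(b)} $\sigma_n(S)=0$ if and only if $S$ is equivalent to an operator of order less than $n$.

{\rm(c)} If $\psi S\approx\hat S\psi$ with $\hat S$ of order at most $k$, then the class of $S$ has order at most $k$ and $\psi(p)\sigma_k(S)=\hat S(p)\psi(p)$ on $H_p$. In particular, $S$ is trivial if and only if $\psi S\approx0$.

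{\rm(d)} $\tr\sigma_n(S)$ is a conformal Killing tensor.
\end{lem}

\Proof{}
(a) If $Y$ has order greater than $k-2$, its leading symbol annihilates $G$. By Lemma~\ref{lem:symbol}(b), subtracting a term $X\sd^\dagger$ lowers its order. Repeat. The last statement follows by taking adjoints.

By (a), the operator $S'$ in (\ref{linsym}) may be taken of order at most $n$. Also, an operator that is not $\approx0$ has a well-defined nonzero leading symbol with entries in $N$.

(b), (c) If $\sigma_n(S)=0$, Lemma~\ref{lem:symbol}(d) allows us to lower the order by subtracting $\sd X+Y\sG$. If $\psi S$ is $\approx$ an operator of order less than $n+2$, then $\psi(p)\sigma_n(S)=0$, and so $\sigma_n(S)=0$ by Lemma~\ref{lem:symbol}(a). These two remarks, and a comparison of leading symbols, give (b) and (c).

(d) Let $\vartheta$ be a real solution of the eikonal equation, with gradient $p\neq0$, and let $A$ be a section of $\ker G(p)$. Consider the problem of finding $A_1$ such that
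\begin{equation}
\sG\big(e^{i\vartheta/\varepsilon}(A+\varepsilon A_1)\big)=O(1)\qquad(\varepsilon\to0).
\label{WKB}
\end{equation}
It is solvable if and only if the coefficient of $\varepsilon^{-1}$ in $\sG(e^{i\vartheta/\varepsilon}A)$ is orthogonal to $\ker G(p)$. By $\sG\sd=0$ this holds when $A\in\im d(p)$. By $\sd^\dagger\sG=0$ the coefficient is always orthogonal to $\im d(p)$. If $A$ and $A'$ are transverse and trace-free, its pairing with $A'$ is $iA'\cdot(2\nabla_pA+(\nabla\cdot p)A)$. So (\ref{WKB}) is solvable exactly when
\[
2\nabla_pA+(\nabla\cdot p)A=0\quad\mbox{in }H_p .
\]
Applying $\varepsilon^nS$ to the expression in (\ref{WKB}) and using (\ref{linsym}), we see that $\sigma_n(S)A$ satisfies this equation whenever $A$ does. Hence $\sigma_n(S)$ is parallel along null geodesics, and its trace is constant. At each point the trace is a homogeneous regular function on the punctured complex cone. The cone is a normal variety, so the trace is a polynomial.
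\endProof

For a linear symmetry $S$ we have $\sG S\sd=0$, so $S\sd=\sd X$ by (a). Therefore $\Lambda(\cU)$ is an algebra under composition, and $\sigma_{m+n}(S_1S_2)=\sigma_m(S_1)\sigma_n(S_2)$. Note also that each reduction step above applies a fixed linear map to the leading coefficients. So when $S$ is trivial, the operators in $S=\sd X+Y\sG$ can be chosen to depend linearly and locally on the coefficients of $S$.

\subsection{Conformal Killing tensors}

Null geodesics have the constants of motion $E=-p_t$, $L=p_\phi$ and $K$, where \cite{Car}
\begin{equation}
p_\theta^2=K-(L\csc\theta-aE\sin\theta)^2,\qquad
\Delta^2p_r^2=P^2-K\Delta,\qquad P=(r^2+a^2)E-aL .
\label{geod}
\end{equation}
They are algebraically independent on the null cone at each point off the axis.

\begin{thm}
\label{thm:CKT}
Every conformal Killing tensor on $\cU$ is a polynomial in $E,L,K$ with constant coefficients.
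\end{thm}

We know of no published proof for arbitrary rank, and so we give one. The use of complex monodromy to exclude first integrals is in the spirit of Ziglin \cite{Zig}.

\Proof{}
{\em Step 1: continuation.} The conformal Killing equation of a given rank is of finite type: its solutions correspond to the parallel sections of a natural linear connection \cite{BCEG}. So they form a finite-dimensional space and are analytic. A solution $F$ extends to the simply connected manifold $\cM$. Since $\partial_t$ acts on the solution space, $F$ is a sum of terms $t^je^{\alpha t}F_{j\alpha}$, with $\alpha$ in a finite set and $F_{j\alpha}$ independent of $t$. For large $r_1$, the connection is holomorphic in $r$ on the simply connected domain
\[
\Omega=\{\,|r|>r_1,\ -\pi/4<\arg r<5\pi/4\,\}.
\]
Hence $F$ extends holomorphically to $r\in\Omega$, with $t,\theta,\phi$ remaining real.

{\em Step 2: monodromy.} In place of $K$ we use the action $J=L+\frac1{2\pi}\oint p_\theta\,d\theta$. We take $(L,J)$ near $(1,2)$ and $E>0$ small. By (\ref{geod}),
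\begin{equation}
K=J^2-2aEL+O(E^2).
\label{KJ}
\end{equation}
Fix $r_1$ large. For small $E$, the quartic $P^2-K\Delta$ has two roots in $|r|<r_1$ and two simple real roots near $\pm\sqrt K/E$. Let $\hat\Omega$ be the double cover of $\Omega$ branched at the latter two roots. It is connected, and $p_r$ is holomorphic on it. Let $\Gamma\subset\hat\Omega$ be a closed loop around an arc joining these roots, and put $W=\oint_\Gamma p_r\,dr$.

With $W_\theta=\int p_\theta\,d\theta$, introduce the usual angle variables
\[
t'=t-\partial_EW_\theta,\qquad \varphi_1=\phi+\partial_LW_\theta,\qquad \varphi_2=\partial_JW_\theta .
\]
For fixed $(E,L,J)$ they identify the $(t,\phi,\theta,p_\theta)$ level set with $\Rnum\times(\Rnum/2\pi\mathbb{Z})^2$. Thus $F$ is a function on the product of this set with $\hat\Omega$. By Hamilton--Jacobi theory, its conservation reads
\begin{equation}
\big(\partial_r+(\partial_Ep_r)\partial_{t'}-(\partial_Lp_r)\partial_{\varphi_1}-(\partial_Jp_r)\partial_{\varphi_2}\big)F=0 .
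\label{transport}
\end{equation}
This holds for large real $r$, and hence on $\hat\Omega$ away from the branch points. The coefficient $F_{mn}$ of $e^{i(m\varphi_1+n\varphi_2)}$ is an exponential polynomial in $t'$ and is single-valued on $\hat\Omega$. Integrating (\ref{transport}) around $\Gamma$ gives
\begin{equation}
F_{mn}(t'+\partial_EW)=e^{im\partial_LW+in\partial_JW}F_{mn}(t').
\label{monodromy}
\end{equation}

{\em Step 3: the period.} Since $p_r=\pm E(1+2M/r+\cdots)$ at infinity, a deformation of the contour gives
\[
W=\pm2\pi I\pm4\pi iME,\qquad
I=\frac1{2\pi i}\oint_{|r|=r_1}\frac{\sqrt{K\Delta-P^2}}{\Delta}\,dr ,
\]
with the root asymptotic to $\sqrt K\,r$ when $E=0$. The function $I$ is real, and it is analytic in $E$ near $0$.

First set $M=0$ in $I$. The substitution $r=ia\cos\theta$ turns the integrand into $\pm ip_\theta\,d\theta$. Shrinking the contour onto the branch cut and the poles $r=\pm ia$ then gives $I=J$. (The signs are fixed at $E=0$, where $I=\sqrt K$.)

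For general $M$, expand the square root:
\[
I=\sum_{k\ge0}(-1)^k\binom{1/2}{k}K^{1/2-k}\,[r^{-1}]\big(P^{2k}\Delta^{-k-1/2}\big),
\]
where $[r^{-1}]$ is the coefficient of $r^{-1}$ at large $r$. Write $P=Er^2+(a^2E-aL)$. A term of $P^{2k}$ with $j$ factors $Er^2$ makes an $M$-dependent contribution only if $j>k$. Through order $E^3$ this leaves $(k,j)=(1,2)$ and $(2,3)$. The coefficient of $r^{-2}$ in $(\Delta/r^2)^{-\nu}$ is $2\nu(\nu+1)M^2-\nu a^2$. Using (\ref{KJ}), we obtain
\begin{equation}
I=J-\frac{15M^2E^2}{4K^{1/2}}+\frac{35M^2aLE^3}{4K^{3/2}}+O(E^4)
=J-\frac{15M^2E^2}{4J}+\frac{5M^2aLE^3}{J^3}+O(E^4).
\label{Iexp}
\end{equation}

{\em Step 4: conclusion.} The imaginary part of $\partial_EW$ is $\pm4\pi M\neq0$. So (\ref{monodromy}) excludes positive powers of $t'$ in $F_{mn}$. It also shows that a term $e^{\alpha t'}$ can occur in $F_{mn}$ only if
\begin{equation}
\alpha\,\partial_EW-im\,\partial_LW-in\,\partial_JW\in2\pi i\mathbb{Z}.
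\label{resonance}
\end{equation}
Suppose the left side is a constant function of $(E,L,J)$. Then the terms of order $E$, $E^2$, $E^3$ obtained from (\ref{Iexp}) give in turn $\alpha=0$, $n=0$, $m=0$. Hence, for almost all $(E,L,J)$, condition (\ref{resonance}) fails for every $(\alpha,m,n)\neq0$. By (\ref{transport}), $F$ is then constant on the whole level set. By continuity this holds for all $(E,L,J)$ in our range.

In particular $F$ is even in $p_r$ and in $p_\theta$ on an open part of the null cone, and hence on the whole cone, for an open set of points $x$. By (\ref{geod}), $F$ is a polynomial in $E,L,K$ at each such point. Constancy on level sets shows that the coefficients do not depend on $x$. The result follows by analyticity.
\endProof

In rank one, the theorem says that the space $\mathfrak k$ of complex local Killing vectors is spanned by $\partial_t$ and $\partial_\phi$.

\subsection{Cohomology and the Carter operator}

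An operator on gauge-invariant quantities need not lift to the potential. For Maxwell's equations, the duality rotation does not lift to the vector potential, and this is explained by the cohomology class of ${*F}$ \cite{AncThe}. For gravity the corresponding classes are the conserved 2-forms of mass and angular momentum \cite{BBH}. We show that the obstruction they define is odd under the reflection $\rho$, whereas $\lambda$ is even.

\begin{thm}
\label{thm:Carter}
There is a second-order linear symmetry $C$ on $\cM$ with $\psi C\approx\lambda\psi$.
\end{thm}

An explicit second-order symmetry of this kind is due to Mei \cite{Mei}. The proof below does not use it. We use only basic facts about $\sD$-modules, for which see Ref.~\cite{Kas}.

\Proof{}
Let $\cA$ and $\sD$ be the sheaves of analytic functions and analytic differential operators on $\cM$. Let $\cN=\sD^{10}/\sD^{10}\sG$ be the module of linear expressions in $h$ modulo the field equations. Endomorphisms of $\cN$ are the maps $u\mapsto uS$, with $S$ a linear symmetry. Let $\cO$ be the kernel of the map $\cN\to\sD^4$, $u\mapsto u\sd$. Let $\cN'\subset\cO$ be the submodule generated by the $\psi_{\epsilon\delta}$.

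{\em Step 1: $\lambda$ acts on $\cN'$.} The operator $S_1=\sH\epsilon\lambda\psi$ is a symmetry. By (\ref{Hertz}) and (\ref{TSI}),
\[
\psi S_1\approx\tfrac12\epsilon(\sA-\sR+\tau\epsilon)\lambda\psi\approx\tau\lambda\psi .
\]
(Without the factor $\lambda$, this is a form of the identity of Ref.~\cite{AAB}.) Suppose $Y\psi\approx0$. Composing with $S_1$ gives $Y\lambda\psi\,T\approx0$, where $T$ is the Lie derivative along $\partial_t$. The symbol $p_t$ is not a zero divisor on $N$, so $Y\lambda\psi\approx0$. Hence $Y\psi\mapsto Y\lambda\psi$ defines a homomorphism $\ell:\cN'\to\cN$, and it commutes with $\rho$. It extends locally to $\cN$ if its image under the connecting map vanishes. That image is a $\rho$-invariant global section of $\Ext^1(\cN/\cN',\cN)$.

{\em Step 2: cohomology.} By Lemmas~\ref{lem:symbol}(b) and~\ref{lem:op}(a), right multiplication by $\sd^\dagger$ and by $\sG$ gives a resolution
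\[
0\to\sD^4\to\sD^{10}\to\sD^{10}\to\cN\to0 .
\]
The sheaf $\Ext^i(\cA,\sD)$ vanishes for $i\neq4$ and is the sheaf of 4-forms for $i=4$. So $\Ext^i(\cA,\cN)=0$ for $i=0,1$. Moreover $\Ext^2(\cA,\cN)$ is the kernel of the adjoint of $\sd^\dagger$, acting on vector-valued 4-forms. That is,
\begin{equation}
\Ext^2(\cA,\cN)=\mathfrak k\otimes{\rm vol},
\label{H2}
\end{equation}
where ${\rm vol}$ is the volume form. These identifications are equivariant under isometries.

{\em Step 3: the obstruction.} Leading symbols of elements of $\cO$ lie in the kernel of the map $u\mapsto u\,d(p)$ on $N$. By (\ref{normalform}), Lemma~\ref{lem:symbol}(a) and Nakayama's lemma, this kernel is generated away from $p=0$ by the rows of $\psi(p)$. So the characteristic variety of $\cO/\cN'$ lies in the zero section. Therefore $\cO/\cN'$ is locally a finite sum of copies of $\cA$. (This is a local form of Wald's theorem \cite{Wal:1973}.) By Step 2,
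\[
\Ext^1(\cN/\cN',\cN)\cong\Ext^1(\cN/\cO,\cN).
\]
Next, there is an exact sequence $0\to\cN/\cO\to\sD^4\to\cK\to0$, where $\cK$ is the module of the Killing equation. That equation is of finite type, so $\cK=\cA\otimes\mathfrak k^*$. Hence
\[
\Ext^1(\cN/\cN',\cN)\cong\Ext^2(\cK,\cN)\cong\mathfrak k\otimes\mathfrak k\otimes{\rm vol}.
\]
This is a constant sheaf. The reflection $\rho$ fixes $\mathfrak k$ and reverses ${\rm vol}$, so it acts on global sections by $-1$. The obstruction is invariant, and so it is zero.

{\em Step 4: gluing.} We now have symmetries $C_i$ on the sets of an open cover, with $\psi C_i\approx\lambda\psi$. By Lemma~\ref{lem:op}(c) we may take them of order two, and $C_i-C_j\approx\sd X_{ij}$ on overlaps. By Lemma~\ref{lem:symbol}(c), the $X_{ij}$ are unique up to $\approx$ and have order at most one. Hence they form a cocycle. With a smooth partition of unity $\eta_k$, the operators $C_i-\sd\sum_k\eta_kX_{ik}$ agree on overlaps up to $\approx$. Their sum with weights $\eta_i$ is the required $C$.
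\endProof

\section{Analysis of the linearized Einstein equations}
\label{sec:analysis}

\subsection{Symmetry analysis}

Let $T,\Phi$ be the Lie derivatives along $\partial_t,\partial_\phi$, and define
\begin{equation}
U=\sH\psi,\qquad V=-i\,\sH\,\epsilon\delta\,\psi .
\end{equation}
These are symmetries by Proposition~\ref{prop:known}. From (\ref{Hertz}) and (\ref{TSI}),
\[
\psi U\approx\tfrac12(\sA+\sR+\tau\epsilon)\psi\approx\sA\psi,\qquad
\psi V\approx-\tfrac i2\epsilon\delta(-\sA-\sR+\tau\epsilon)\psi\approx i\epsilon\delta\,\sR\psi .
\]
Table~\ref{table:gen} lists all five operators. By Lemma~\ref{lem:op}(c), a class is determined by its action on $\psi$. So all five classes are real, and $\iota$ fixes $C,U,V$ while it reverses $T,\Phi$.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|}\hline
Symmetry & Order & Action on $\psi$ & Symbol on $H_p$\\ \hline\hline
$T$ & 1 & $\partial_t$ & $-E$\\ \hline
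$\Phi$ & 1 & $\partial_\phi$ & $L$\\ \hline
$C$ & 2 & $\lambda$ & $-K$\\ \hline
$U$ & 4 & $\sA$ & exchanges $H_p^\pm$, square $K^4$\\ \hline
$V$ & 4 & $i\epsilon\delta\,\sR$ & exchanges $H_p^\pm$, square $K^4$\\ \hline
\end{tabular}
\caption{Generators of the symmetry algebra}
\label{table:gen}
\end{center}
\end{table}

\begin{thm}
\label{thm:sym}
{\bf (Classification of symmetries)}

{\rm(i)} For every connected open $\cU\subset\cM$, the center of $\Lambda(\cU)$ is the polynomial ring $Z=\Cnum[T,\Phi,C]$. As a $Z$-module, $\Lambda(\cU)$ is free with basis $1,U,V,UV$. Its multiplication is given by
\begin{equation}
U^2=B,\qquad V^2=B':=B-144M^2T^2,\qquad UV=-VU,
\label{relations}
\end{equation}
with $B$ as in (\ref{B}).

{\rm(ii)} Every real symmetry $Q[h]$ on $\cU$, of any order, is equivalent to
\begin{equation}
h_0+(f_0+f_1U+f_2V+f_3UV)h,
\end{equation}
where $\sG h_0=0$ and the $f_i\in\Rnum[T,\Phi,C]$ are uniquely determined.
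\end{thm}

Before turning to the proof we note two consequences. Orders are computed by giving $T,\Phi,C,U,V$ the weights $1,1,2,4,4$. So the number of independent linear symmetries of order exactly $n$ is the coefficient of $z^n$ in
\[
\frac{(1+z^4)^2}{(1-z)^2(1-z^2)} .
\]
Also, no new generator appears above order four. In particular, the sixth-order operator of Ref.~\cite{AksBac} is equivalent to a polynomial in operators of lower order.

\Proof{ of Theorem \ref{thm:sym}(i)}
{\em Step 1: a subalgebra.} By Proposition~\ref{prop:known}(ii) and Lemma~\ref{lem:op}(c), the operators $T,\Phi,C$ commute with all five generators, and (\ref{relations}) holds. Let $\Lambda_0$ be the algebra that the five generate, and write $(e_0,e_1,e_2,e_3)=(1,U,V,UV)$. The operators $\sA$ and $\sR$ reverse $\epsilon\delta$. Together with (\ref{relations}) this gives the symbols in Table~\ref{table:gen}.

Where $K\neq0$, the matrices $\sigma(U)$ and $\sigma(V)$ are invertible and anticommute. Hence the $\sigma(e_i)$ form a basis of ${\rm End}\,H_p$ that is orthogonal for the trace form, and
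\[
\tr\sigma(e_i)^2=2,\ 2K^4,\ 2K^4,\ -2K^8\qquad(i=0,1,2,3).
\]
It follows that $Z$ is a polynomial ring and that $\Lambda_0$ is free over $Z$ on the $e_i$. The center of $\Lambda_0$ is $Z$.

{\em Step 2: finiteness.} Let $S\in\Lambda=\Lambda(\cU)$. By Lemma~\ref{lem:op}(d) and Theorem~\ref{thm:CKT}, each $\tr(\sigma(S)\sigma(e_i))$ belongs to $\Cnum[E,L,K]$. Therefore
\begin{equation}
\sigma(S)\in K^{-8}\bigoplus_i\Cnum[E,L,K]\,\sigma(e_i).
\label{bound}
\end{equation}
In particular, a nonzero symbol cannot vanish on an open set. So restriction to a smaller domain is injective on $\Lambda$. After a translation in $t$ and $\phi$, we may therefore assume that $\cU$ is a small ball invariant under $\iota$.

By (\ref{bound}) and the Noetherian property, the symbols form a finitely generated torsion-free module of rank four over $\Cnum[E,L,K]$. By induction on the order, $\Lambda$ is a finitely generated torsion-free left $Z$-module. Counting the elements of order at most $n$ shows that its rank is also four. So for each $S\in\Lambda$ there is a nonzero $f\in Z$ with $fS\in\Lambda_0$. For $g\in Z$ we get $f[S,g]=[fS,g]=0$, and hence $Z$ is central in $\Lambda$.

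Thus $\Lambda$ is contained in the quaternion algebra defined by (\ref{relations}) over the fraction field of $Z$, and its elements are integral over $Z$. Since $Z$ is integrally closed, their reduced traces lie in $Z$. Write $S=\sum f_ie_i$ with rational $f_i$. Taking the reduced traces of the $Se_i$ gives
\begin{equation}
f_0,\quad Bf_1,\quad B'f_2,\quad BB'f_3\ \in Z .
\label{poles}
\end{equation}

{\em Step 3: $B$ and $B'$ are irreducible.} As $a\neq0$, the variables $T,\xi,C$ are coordinates once $T$ is inverted. Both polynomials have the form
\[
g(\xi,C)-T^2(96a^2C+c),\qquad c=0\ \mbox{ or }\ c=144M^2 .
\]
The linear factor does not divide $g$, because $g$ contains the term $144\xi^2$. By Eisenstein's criterion, applied to the reversed polynomial in $T$, this expression is irreducible in $\Cnum[T,\xi,C]$. Neither $B$ nor $B'$ is divisible by $T$, so both are irreducible in $Z$. They are distinct primes because $M\neq0$.

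{\em Step 4: no poles occur.} Let $(\varpi,X,Y)$ be either $(B,U,V)$ or $(B',V,U)$. In both cases
\[
X^2=\varpi,\qquad Y^2\equiv\nu^2\pmod\varpi ,
\]
where $\nu$ is $12iMT$ or $12MT$. Let $Z_\varpi$ and $\Lambda_\varpi$ be the localizations at $\varpi$, and let $k$ be the residue field. By (\ref{poles}), every element of $\Lambda_\varpi$ has the form
\[
u+vX/\varpi,\qquad u,v\in Z_\varpi[Y].
\]
The classes modulo $\varpi$ of those $v$ for which $vX/\varpi\in\Lambda_\varpi$ form an ideal $\mathfrak a$ in
\[
k[Y]/(Y^2-\nu^2)\cong k\times k .
\]
The isometry $\iota$ acts on $\Lambda$. It fixes $\varpi,X,Y$ and reverses $\nu$. So it preserves $\mathfrak a$ and exchanges the idempotents $\frac12(1\pm Y/\nu)$. Hence $\mathfrak a$ is either zero or the whole ring. In the second case $X/\varpi\in\Lambda_\varpi$. This is impossible, since its square $1/\varpi$ is not integral over $Z_\varpi$.

Thus $\mathfrak a=0$, and the $f_i$ have no pole along $B$ or $B'$. By (\ref{poles}) they lie in $Z$. Hence $\Lambda=\Lambda_0$.
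\endProof

\Proof{ of Theorem \ref{thm:sym}(ii)}
Let $Q$ have order $n$, and let $S_1,\dots,S_m$ be a basis for the elements of $\Lambda_0$ of order at most $n$. If $h$ is a solution on a ball, the linearization $Q'[h]$ is a linear symmetry there. By (i) it is equivalent to $\sum c_j(h)S_j$ with constants $c_j(h)$. Thus
\[
\psi Q'[h]\approx\sum c_j(h)\,\psi S_j .
\]
At a point off the axis, every nonzero element of $\Lambda_0$ has nonzero symbol. So the $\psi S_j$ are linearly independent on the solution jets at that point. It follows that, off the axis, $c_j(h)$ is given by a differential function of $h$.

The linearization $u$ of $c_j$ at a solution maps solutions to constants, so $\partial_\mu u\approx0$. By Lemma~\ref{lem:symbol}(c), $u\approx0$. Hence $c_j(sh)$ is independent of $s$, and $Q'[h]-Q'[0]$ is trivial for every solution $h$. By the remark after Lemma~\ref{lem:op}, $Q'[h]-Q'[0]\approx\sd X_h$, where the coefficients of $X_h$ are differential functions of $h$. Therefore
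\[
Q[h]\approx Q[0]+Q'[0]h+\sd\int_0^1X_{sh}h\,ds .
\]
Now apply (i) to $Q'[0]$. The $f_i$ are real because the generators are. They are unique because they are determined by the linearization of $\psi Q$.
\endProof

\subsection{Conservation law analysis}

Let $\omega^\mu(f,h)$ be the symplectic current. It is bilinear and skew, and
\[
\nabla_\mu\omega^\mu(f,h)=f\cdot\sG h-h\cdot\sG f .
\]

\begin{thm}
\label{thm:cons}
{\bf (Classification of conservation laws)}

Every real conserved current on $\cU$, of any order, is equivalent to
\begin{equation}
\cJ_0^\mu(x)+\omega^\mu(h_0,h)+\omega^\mu(Sh,h),\qquad S=f_0+f_1U+f_2V+f_3UV .
\label{currents}
\end{equation}
Here $\cJ_0$ is a divergence-free vector field, $\sG h_0=0$, and $f_i\in\Rnum[T,\Phi,C]$. The polynomials $f_0,f_1,f_2$ are odd, and $f_3$ is even, under $(T,\Phi)\mapsto(-T,-\Phi)$. Conversely, every such current is conserved. The current determines the $f_i$ uniquely, and determines $h_0$ up to a term $\sd v$.
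\end{thm}

The quadratic conservation laws for which $S$ has order at most eight are listed in Table~\ref{table:cons}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|}\hline
Order of $S$ & Number & Operators $S$\\ \hline\hline
1 & 2 & $T$ (energy), $\Phi$ (angular momentum)\\ \hline
3 & 6 & $TC$, $\Phi C$, and cubic monomials in $T,\Phi$\\ \hline
5 & 16 & $TU$, $\Phi U$, $TV$, $\Phi V$, and 12 monomials in $Z$\\ \hline
7 & 32 & 12 multiples of $U$ or $V$, and 20 monomials in $Z$\\ \hline
8 & 1 & $UV$\\ \hline
\end{tabular}
\caption{Quadratic conservation laws $\omega(Sh,h)$ of lowest order}
\label{table:cons}
\end{center}
\end{table}

\Proof{}
We use the algebraic Poincar\'e lemma \cite{Wal:1990}. It says that a current which is linear in an arbitrary field, and is identically conserved, is the divergence of a skew tensor constructed locally from it.

{\em Step 1: the adjoint.} For $S$ as in (\ref{linsym}), put $S^*=S'^\dagger$. Then $\sG S^*=S^\dagger\sG$. By Lemma~\ref{lem:op}(a), this defines an involution of $\Lambda$ that reverses products. By (\ref{normalform}), $\sigma_n(S^*)$ is $(-1)^n$ times the adjoint of $\sigma_n(S)$ for the inner product on $H_p$.

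Clearly $T^*=-T$ and $\Phi^*=-\Phi$. The difference $C^*-C$ has order at most one and is invariant under $\iota$, so it is a constant. It changes sign under $*$, so it vanishes. A map exchanging the null lines $H_p^\pm$ is self-adjoint. Hence $U^*=U+f$ with $f$ of order at most three, which forces $f\in Z$. Then $(U^*)^2=B^*=B$ gives $f=0$. In the same way $V^*=V$, and so $(UV)^*=-UV$. The parity conditions in the theorem therefore say exactly that $S^*=-S$.

{\em Step 2: reduction.} Let $\cJ$ be conserved. After integrating by parts and subtracting a current $\approx0$, we have $\nabla\cdot\cJ=Q\cdot\sG h$ for some differential function $Q$, called a multiplier. Linearize at a solution $h$ in an arbitrary direction $k$:
\begin{equation}
\nabla\cdot(\cJ'[h]k)=Q[h]\cdot\sG k .
\label{lincurr}
\end{equation}
It follows that $\sG Q[h]=0$, so $Q$ is a symmetry. It also follows that $\cJ'[h]k-\omega(Q[h],k)$ is identically conserved in $k$. Hence $\cJ$ is equivalent to
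\[
\cJ[0]+\int_0^1\omega(Q[sh],h)\,ds ,
\]
which is the analogue of the scaling formula of Refs.~\cite{AncPoh:2001,AncThe}.

Now insert Theorem~\ref{thm:sym}(ii). The gauge term gives a trivial current, because $\omega^\mu(\sd v,k)-v_\nu(\sG k)^{\mu\nu}$ is identically conserved. Next, by (\ref{linsym}), the divergence of $\omega(Sh,k)-\omega(h,S^*k)$ is
\[
\big(Sh\cdot\sG k-h\cdot S^\dagger\sG k\big)+\big(S'^\dagger k\cdot\sG h-k\cdot S'\sG h\big).
\]
This is the divergence of a current that vanishes when $h$ and $k$ are solutions. So $\omega(Sh,h)$ is equivalent to $-\omega(S^*h,h)$, and only the skew part of $S$ contributes. This gives (\ref{currents}). Conservation of (\ref{currents}) is immediate.

{\em Step 3: uniqueness.} The current (\ref{currents}) has the multiplier $Q=h_0+(S-S^*)h=h_0+2Sh$. Suppose the current is trivial. Then $Q\cdot\sG h=\nabla\cdot\cJ_1$ for some $\cJ_1\approx0$. At a solution $h$, the linearization of $\cJ_1^\mu$ has the form $Y^\mu\sG$. By (\ref{lincurr}), the operator $e\mapsto Q[h]\cdot e-\nabla_\mu(Y^\mu e)$ annihilates the image of $\sG$. By Lemma~\ref{lem:op}(a) it equals $X\sd^\dagger$. Applying its adjoint to the constant function $1$ gives $Q[h]=\sd(X^\dagger1)$. Taking $h=0$ shows that $h_0$ is pure gauge. Then $\psi S\approx0$, and so $S$ is trivial.
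\endProof

\section{Duality and helicity}
\label{sec:duality}

In Minkowski space, linearized gravity has a duality rotation that multiplies the two helicities by opposite phases \cite{HenTei}. It gives rise to local symmetries of low order. An example is $h_{\mu\nu}\mapsto v^\sigma v^\tau\,{*\dot C}_{\mu\sigma\nu\tau}$, where $\dot C$ is the linearized Weyl tensor and $v$ is a constant vector. This is the counterpart of the dual symmetries of the Maxwell potentials \cite{AncThe}. Duality is known to fail for the nonlinear Einstein equations \cite{Mon}, while perturbations of the Schwarzschild metric have a nonlocal version of it \cite{Sol}. Our classification shows exactly how much of it survives locally on the Kerr spacetime.

For a linear symmetry $S$, let $s_+$ and $s_-$ be the diagonal entries of $\sigma(S)$ with respect to $H_p=H_p^+\oplus H_p^-$. The duality rotation would have $s_\pm=\pm i$.

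\begin{cor}
\label{cor:duality}
The functions $s_+-s_-$ that occur for linear symmetries are exactly the homogeneous elements of $K^4\,\Cnum[E,L,K]$. Hence $s_+=s_-$ for every symmetry of order less than eight. No symmetry has as its symbol the duality rotation times a nonzero polynomial in $E$ and $L$. In order eight, the only symmetry with $s_+\neq s_-$ is $UV$, up to a constant factor and the addition of symmetries with $s_+=s_-$.
\end{cor}

\Proof{}
The symbols of $U$ and $V$ are off-diagonal. The symbol of $UV$ is diagonal and trace-free, with square $-K^8$. So it equals $\pm iK^4\,{\rm diag}(1,-1)$. Now apply Theorem~\ref{thm:sym}(i).
\endProof

Since $(UV)^*=-UV$, the current $\omega(UVh,h)$ is a nontrivial conservation law. It is the first one whose symbol weights the two helicities with opposite signs, and the weight is the fourth power of Carter's constant.

The relations (\ref{relations}) show where the obstruction comes from. If $M=0$, then $\sA=\sR$ on Weyl scalars, and $UV$ acts as $-i\epsilon\delta B$. The factor $B$ can be divided out, which leaves the duality rotation. If $M\neq0$, then $(UV)^2=-BB'$ is a product of two distinct primes, and no factor can be removed.

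\section{Concluding remarks}
\label{sec:concl}

Theorems~\ref{thm:sym} and~\ref{thm:cons} give the full supply of local commuting operators and exactly conserved currents for metric perturbations of a rotating black hole. Any local current of the kind constructed in Refs.~\cite{GraFla,GHSTZ} can be reduced to the form (\ref{currents}). A balance law for gravitational radiation that is not of this form must use nonlocal quantities, boundary conditions, or a restricted class of solutions.

The hypothesis $a\neq0$ enters twice, through the last term of (\ref{Iexp}) and through the irreducibility of $B$ and $B'$. For the Schwarzschild metric there are more Killing vectors and both polynomials factor. That case is not covered here. Nor have we classified nonlocal symmetries, such as those that arise from fixing a gauge as in Ref.~\cite{AncThe}.

The symbol lemmas of Sec.~\ref{sec:cohom} use little about the background beyond the vacuum equations and the existence of the scalars $\psi$. It would be natural to apply the same method to the Kerr--de Sitter and Kerr--NUT metrics. In the second case the reflection $\rho$ is absent, and the obstruction in Theorem~\ref{thm:Carter} would have to be computed directly.

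\end{document}
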